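\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\A}{\alpha}
\newcommand{\Li}{{\rm Li}}
\newcommand{\Ai}{{\rm Ai}}
\newcommand{\cF}{{\cal F}}

\title{Singlet Vector Models at Finite $N$\\ and the Order of Their Thermal Transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the singlet partition function of free $U(N)$ vector models to within a factor $eN(N+1)$, for every $N$, every temperature, and an arbitrary spectrum of bosons and fermions. Applied to free fermions in $2+1$ dimensions, the result shows that the transition at $T\sim\sqrt N$ is of fourth order, and not of third order as stated in the literature. For scalars the transition is of third order. We also find the leading nonperturbative correction to the higher spin gas of the scalar model, from the AdS temperature up to the transition. Its exponent is $-\frac{4}{3T}\left(N-\frac{\pi^2T^2}{3}-\frac1{12}\right)^{3/2}$.
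\end{abstract}

\section{Introduction}

The singlet sectors of scalar and fermion vector models are conjectured to be dual to higher spin gravity in $AdS_4$, with $G_N\sim1/N$ \cite{KP}. Shenker and Yin \cite{SY} showed that on the unit sphere these models behave as a free gas of higher spin particles until $T\sim\sqrt N$. A Gross-Witten-Wadia transition \cite{GWW} then occurs, driven by relations among the bilinear invariants. They estimated the corrections to the scalar gas at $T\sim1$ to be of order $\exp(-N^{3/2})$, and conjectured a formula for the first relation. They also observed that the fermion holonomy potential is singular at the point where the gap opens, and left open whether this changes the order of the transition.

Later work extended the saddle point analysis to finite Chern-Simons coupling \cite{Giombi,Aharony,Jain,Takimi}, to the gapped phase of the free scalar \cite{Kim}, and to rotating ensembles \cite{Kumar}. In \cite{Giombi,Jain} the free fermion transition is described as third order. These large $N$ calculations do not come with error bounds. Precise asymptotics are known for the analogous integral with a single degenerate energy level \cite{Byun}. A field on the sphere, however, has infinitely many levels, and its holonomy potential ceases to be analytic in the limit $T\sim\sqrt N\to\infty$.

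Our main result is an inequality that involves no limit. We give an explicit one-dimensional integral $\cF_N$, equation (\ref{FN}), such that the singlet partition function $Z_N$ obeys
\begin{equation}\label{main}
\frac{e^{\cF_N}}{e\,N(N+1)}\ \le\ Z_N\ \le\ e^{\cF_N}.
\end{equation}
This holds for all $N\geq1$, at all temperatures, and for any spectrum of free fundamental matter. It therefore fixes $\ln Z_N$, which is of order $N^2$ at the transition, up to $O(\ln N)$ in both phases and at the transition itself.

From (\ref{main}) we obtain the order of the transition. Let $Z_{HS}$ be the partition function of the higher spin gas and let $\tau=T^2/T_c^2-1$. In $d=3$ spacetime dimensions, for small $\tau>0$,
\begin{equation}\label{orders}
\lim_{N\to\infty}\frac1{N^2}\ln\frac{Z_{HS}}{Z_N}=
\begin{cases}
\dfrac{\pi^2}{36}\,\tau^3+O(\tau^4)&\text{for scalars},\\[3mm]
\dfrac{\pi^4}{1728}\,\tau^4+O(\tau^5)&\text{for fermions},
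\end{cases}
\end{equation}
while the limit vanishes for $\tau\le0$. The fermion transition is thus of fourth order. This answers the question of \cite{SY} and corrects the statement in \cite{Giombi,Jain}. For fermions in $d=4$ the singularity is $\tau^3/\ln(1/\tau)$, and third order behavior returns for $d\ge5$.

Below the transition the difference between $Z_N$ and $Z_{HS}$ is too small to be seen in (\ref{main}). For the $d=3$ scalar we compute it separately, in equation (\ref{np}). The answer interpolates between $\exp(-\frac43N^{3/2}/T)$ at $T\sim1$ and $\exp(-{\rm const}\cdot N)$ at $T\sim\sqrt N$.

Section 2 proves (\ref{main}), and Section 3 applies it to the transition. Section 4 treats the interacting fixed points. That section alone relies on a saddle point approximation, the usual one for the auxiliary field. Section 5 deals with the relations and the nonperturbative corrections, and Section 6 contains some closing remarks.

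\section{Free matter at finite temperature}

\subsection{The partition function and its approximation}

Consider free fields in the fundamental of $U(N)$, with the same one-particle energies $E_a>0$ for particles and antiparticles. Each mode $a$ is bosonic ($B$) or fermionic ($F$). Put $y_a=E_a/T$ and $x_a=e^{-y_a}$. We assume only that $0<\sum_ax_a<\infty$. The singlet partition function is an integral over the holonomy, whose eigenvalues are $e^{i\A_i}$ \cite{Sundborg,SY}. It equals $Z_N=Z_N[V]$, where
\begin{equation}\label{Z}
\begin{aligned}
Z_N[f]&=\int_{U(N)}dU\,\prod_{i=1}^Ne^{f(\A_i)},\\
V(\A)&=-\sum_{a\in B}\ln|1-x_ae^{i\A}|^2+\sum_{a\in F}\ln|1+x_ae^{i\A}|^2 .
\end{aligned}
\end{equation}
We take $-\pi\le\A\le\pi$ and write $S=\sin(\A/2)$. Then
\begin{equation}\label{VS}
V={\rm const}-\sum_{a\in B}\ln\left(1+\frac{S^2}{\sinh^2(y_a/2)}\right)+\sum_{a\in F}\ln\left(1-\frac{S^2}{\cosh^2(y_a/2)}\right),
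\end{equation}
which is a decreasing function of $S^2$.

For a real even function $f=f_0+2\sum_{m\ge1}f_m\cos m\A$, define $(f,f)=\sum_{m\geq1}mf_m^2$. If the $f_m$ decay exponentially, the Cauchy identity and the orthogonality of characters give the standard expansion \cite{Gessel}
\begin{equation}\label{schur}
Z_N[f]=e^{Nf_0}\sum_{\ell(\lambda)\le N}s_\lambda^2,\qquad\sum_\lambda s_\lambda^2=e^{(f,f)}.
\end{equation}
Here $\lambda$ is a Young diagram with $\ell(\lambda)$ rows, and $s_\lambda$ is the Schur function with power sums $mf_m$. This implies Szeg\H{o}'s inequality
\begin{equation}\label{szego}
\ln Z_N[f]\le Nf_0+(f,f).
\end{equation}
The inequality extends to all continuous $f$: replace $f_m$ by $r^mf_m$ and let $r\to1$.

For $f=V$ we have $V_0=0$, and the $s_\lambda$ are hook Schur functions of the $x_a$, which are nonnegative \cite{BR}. The unrestricted sum in (\ref{schur}) describes the gas of independent bilinears, so $Z_{HS}=e^{(V,V)}$.

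For $0\le k\le1$ define
\begin{equation}\label{nu}
\nu_B(k,y)=1-\frac{\sinh\frac y2}{\sqrt{\sinh^2\frac y2+k^2}},\qquad
\nu_F(k,y)=\frac{\cosh\frac y2}{\sqrt{\cosh^2\frac y2-k^2}}-1,
\end{equation}
and
\begin{equation}\label{n}
n(k)=\sum_{a\in B}\nu_B(k,y_a)+\sum_{a\in F}\nu_F(k,y_a).
\end{equation}
The function $n(k)$ is $O(k^2)$ at small $k$ and increases strictly to
\begin{equation}\label{Nc}
N_c\equiv n(1)=\sum_{a\in B}\frac{2x_a}{1+x_a}+\sum_{a\in F}\frac{2x_a}{1-x_a}.
\end{equation}
The exponent in (\ref{main}) is
\begin{equation}\label{FN}
\cF_N=\ln Z_{HS}-\int_0^1\frac{dk}{k}\,\big(n(k)-N\big)_+^2 ,
\end{equation}
where $(t)_+=\max(t,0)$. When $N<N_c$ we define $k_0$ by $n(k_0)=N$. In the saddle point language, the eigenvalues then fill the arc $|S|\le k_0$.

\subsection{Upper bound}

We decompose $V$ into potentials of arcs, in the manner of Buyarov and Rakhmanov \cite{Buyarov}. Let $\omega_k$ be the probability measure $dS/(\pi\sqrt{k^2-S^2})$ on the arc $|S|\le k$. Its potential is
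\begin{equation}\label{U}
\begin{aligned}
U_k(\A)&\equiv-2\int\ln|e^{i\A}-e^{i\A'}|\,d\omega_k(\A')\\
&=\begin{cases}-2\ln k,&|S|\le k,\\ -2\ln\big(|S|+\sqrt{S^2-k^2}\big),&|S|\ge k.\end{cases}
\end{aligned}
\end{equation}
This follows from the logarithmic potential of the arcsine law and the identity $|e^{i\A}-e^{i\A'}||e^{i\A}-e^{-i\A'}|=4|S^2-S'^2|$. The function $U_k$ has zero mean on the circle, and $U_k\le-2\ln k$ everywhere. Its Fourier coefficients are the moments of $\omega_k$ divided by $m$. Hence for $q\le k$
\begin{equation}\label{UU}
(U_k,U_q)=\frac12\int U_q\,d\omega_k=\frac12\int U_k\,d\omega_q=-\ln k .
\end{equation}

The decomposition is
\begin{equation}\label{abel}
V(\A)=\int_0^1U_k(\A)\,dn(k).
\end{equation}
Both sides have zero mean, so it suffices to compare derivatives with respect to $S>0$, one mode at a time. These agree by (\ref{VS}), (\ref{U}) and the elementary integrals
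\begin{equation}
\int_0^S\frac{\partial_k\nu_B\,dk}{\sqrt{S^2-k^2}}=\frac{S}{\sinh^2\frac y2+S^2},\qquad
\int_0^S\frac{\partial_k\nu_F\,dk}{\sqrt{S^2-k^2}}=\frac{S}{\cosh^2\frac y2-S^2}.
\end{equation}
Equations (\ref{UU}) and (\ref{abel}) give the exact identity
\begin{equation}\label{HS}
\ln Z_{HS}=-\int_0^1\ln k\;d\big(n(k)^2\big)=\int_0^1\frac{dk}k\,n(k)^2 .
\end{equation}
For $N<N_c$ we may therefore write
\begin{equation}\label{F2}
\cF_N=N^2\ln k_0+2N\int_{k_0}^1\frac{dk}k\,n(k)+\int_0^{k_0}\frac{dk}k\,n(k)^2 .
\end{equation}

If $N\ge N_c$, the upper bound in (\ref{main}) is just (\ref{szego}). If $N<N_c$, consider the continuous function
\begin{equation}
W=\int_0^{k_0}U_k\,dn(k)-2\int_{k_0}^1\ln k\;dn(k)\ \ge\ V .
\end{equation}
Using (\ref{UU}) and integrating by parts, we find
\begin{equation}
W_0=2N\ln k_0+2\int_{k_0}^1\frac{dk}k\,n,\qquad (W,W)=-N^2\ln k_0+\int_0^{k_0}\frac{dk}k\,n^2 .
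\end{equation}
Thus $\ln Z_N[V]\le\ln Z_N[W]\le NW_0+(W,W)=\cF_N$.

\subsection{Lower bound in the ungapped phase}

By (\ref{schur}), $Z_N/Z_{HS}$ is the probability that $\ell(\lambda)\le N$ when $\lambda$ has the distribution $s_\lambda^2/Z_{HS}$. We will show that
\begin{equation}\label{mean}
\langle\ell(\lambda)\rangle\le N_c .
\end{equation}
Bounds of this type are familiar in last passage percolation, where they come from comparison with a stationary model (see for instance \cite{EJS}). The argument below is an algebraic form of that comparison.

Let $e_r$ be the Schur function of a single column of $r$ boxes. Its generating function is
\begin{equation}\label{G}
G(z)=\sum_re_rz^r=\frac{\prod_{a\in B}(1+x_az)}{\prod_{a\in F}(1-x_az)},\qquad\frac{G'(1)}{G(1)}=\frac{N_c}2 .
\end{equation}
Consider triples $(\lambda,\mu,\tilde\mu)$ in which each of $\mu$ and $\tilde\mu$ is obtained from $\lambda$ by adding at most one box per row. Give the triple the weight $s_\mu s_{\tilde\mu}$. By the Pieri rule, the total weight at fixed $\lambda$, $r=|\mu|-|\lambda|$ and $\tilde r=|\tilde\mu|-|\lambda|$ is $s_\lambda^2e_re_{\tilde r}$. So $\lambda$ has the required distribution, and $\langle r+\tilde r\rangle=N_c$.

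Now fix $\mu$ and $\tilde\mu$ instead, and denote column lengths by primes. The weight does not depend on $\lambda$, so each $\lambda_i'$ is uniformly distributed in the range
\begin{equation}
\max(\mu'_{i+1},\tilde\mu'_{i+1})\le\lambda'_i\le\min(\mu'_i,\tilde\mu'_i).
\end{equation}
Adding the endpoints, the conditional mean of $2|\lambda|$ is $|\mu|+|\tilde\mu|-\max(\mu_1',\tilde\mu_1')$. Therefore $N_c=\langle\max(\mu_1',\tilde\mu_1')\rangle\ge\langle\lambda_1'\rangle$, which is (\ref{mean}).

Markov's inequality now gives
\begin{equation}\label{markov}
\frac{Z_N}{Z_{HS}}\ge1-\frac{N_c}{N+1}\ge\frac1{N+1}\qquad\text{for }N\ge N_c .
\end{equation}
This proves (\ref{main}) in the ungapped phase.

\subsection{Lower bound in the gapped phase}

For $N<N_c$ we stretch the arc $|S|\le k_0$ over a whole circle, which produces a model that sits exactly at its own transition. Define $\theta\in[-\pi,\pi]$ and $\hat V$ by
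\begin{equation}\label{stretch}
\sin\frac\A2=k_0\sin\frac\theta2,\qquad\hat V(\theta)=V(\A).
\end{equation}
By (\ref{VS}), $\hat V-\hat V_0$ is again a potential of the form (\ref{Z}). Its bosonic modes have $\sinh(y_a/2)$ divided by $k_0$, and its fermionic modes have $\cosh(y_a/2)$ divided by $k_0$. For this new spectrum $\hat n(k)=n(k_0k)$, so $\hat N_c=N$ and (\ref{markov}) applies. From (\ref{UU}), (\ref{abel}) and (\ref{HS}),
\begin{equation}
\hat V_0=\int V\,d\omega_{k_0}=2\int_{k_0}^1\frac{dk}k\,n,\qquad(\hat V,\hat V)=\int_0^{k_0}\frac{dk}k\,n^2 .
\end{equation}
Comparing with (\ref{F2}), we obtain $k_0^{N^2}Z_N[\hat V]\ge e^{\cF_N}/(N+1)$. It remains to prove
\begin{equation}\label{compare}
Z_N[V]\ \ge\ \frac{k_0^{N^2}}{eN}\,Z_N[\hat V].
\end{equation}

The integral $Z_N[V]$ is the Gram determinant of the functions $e^{ij\A}$, with $j=-\frac{N-1}2,\dots,\frac{N-1}2$, in the measure $e^Vd\A/2\pi$. Another basis for their span consists of the two sets
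\begin{equation}
{\rm I}:\ S^{N-1},\,S^{N-3},\dots\qquad\qquad{\rm II}:\ S^{N-2}\cos\tfrac\A2,\ S^{N-4}\cos\tfrac\A2,\dots
\end{equation}
with nonnegative powers of $S$. The two sets have opposite parity in $\A$. So $Z_N[V]$ is the product of their Gram determinants, times a constant that depends only on $N$. This is the usual factorization into orthogonal group integrals \cite{BaikRains}.

Restricting the measure to $|S|\le k_0$ can only lower a Gram determinant. After doing so, substitute (\ref{stretch}), and write $v=\sin^2(\theta/2)$. We have
\begin{equation}
d\A=k_0\,g\,d\theta,\qquad\cos\frac\A2=\frac1g\cos\frac\theta2,\qquad g(v)=\sqrt{\frac{1-v}{1-k_0^2v}} .
\end{equation}
The powers of $k_0$ multiply to $\prod_{j=0}^{N-1}k_0^{2j+1}=k_0^{N^2}$. The weight $e^{\hat V}$ acquires a factor $g$ in block I and a factor $1/g$ in block II. Writing each determinant as an eigenvalue integral and using Jensen's inequality, we get
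\begin{equation}\label{jensen}
\ln\frac{Z_N[V]}{k_0^{N^2}Z_N[\hat V]}\ \ge\ \Big\langle\sum_i\ln g(v_i)\Big\rangle_{\rm I}-\Big\langle\sum_i\ln g(v_i)\Big\rangle_{\rm II}.
\end{equation}
Ensembles I and II have $\lceil N/2\rceil$ and $\lfloor N/2\rfloor$ ordered points in $[0,1]$. Their densities are proportional to $\prod_{i<j}(v_j-v_i)_+^2\prod_iw(v_i)$, with
\begin{equation}
w_{\rm I}=e^{\hat V}v^{\epsilon/2}(1-v)^{-1/2},\qquad w_{\rm II}=e^{\hat V}v^{-\epsilon/2}(1-v)^{1/2},\qquad\epsilon=(-1)^N .
\end{equation}

We compare them using the continuous form of Holley's inequality \cite{KR}. It states that if two probability densities on $\mathbb R^M$ obey $p_1(v\wedge v')\,p_2(v\vee v')\ge p_1(v)\,p_2(v')$, where $\wedge$ and $\vee$ are the componentwise minimum and maximum, then $\langle h\rangle_1\geq\langle h\rangle_2$ for every decreasing function $h$. Each factor $(v_j-v_i)_+^2$ satisfies this condition on its own, being a log-concave function of a difference. The inequality therefore applies to two ensembles of our type whenever they have equally many points and $w_1/w_2$ is nonincreasing.

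Condition ensemble I on its largest point $v_+$. If $N$ is even, also condition ensemble II on its smallest point $v_-$. The two ensembles then have equally many remaining points, and the ratio of their weights is
\begin{equation}
\frac{(v_+-v)_+^2}{1-v}\cdot\frac1v\quad(N\text{ odd}),\qquad\qquad
\frac{(v_+-v)_+^2}{1-v}\cdot\frac{v}{(v-v_-)_+^2}\quad(N\text{ even}).
\end{equation}
Each displayed factor is nonincreasing. (If $v_+\le v_-$, the points are ordered trivially.) The function $\ln g$ is decreasing, so the remaining points make a nonnegative net contribution to (\ref{jensen}). Since $g\le1$, the term $-\ln g(v_-)$ is also nonnegative. The right side of (\ref{jensen}) is thus at least
\begin{equation}
\langle\ln g(v_+)\rangle_{\rm I}\ \ge\ \Big\langle\ln\cos\frac{\theta_+}2\Big\rangle_{\rm I}\ \ge\ \langle\ln X\rangle_{\rm I},\qquad X=1-\frac{\theta_+}\pi,
\end{equation}
where $\theta_+\in[0,\pi]$ corresponds to $v_+$.

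Finally, $\hat V$ decreases with $v$. By Holley's inequality again, $\langle\ln X\rangle_{\rm I}$ is at least its value at $\hat V=0$. In that case the orthonormal functions of block I are sines or cosines, and the mean density of points in $\theta\in[0,\pi]$ is at most $N/\pi$. Hence ${\rm Prob}(X\le\xi)\le N\xi$, and
\begin{equation}
-\langle\ln X\rangle_{\rm I}\le\int_0^\infty\min(1,Ne^{-t})\,dt=\ln N+1 .
\end{equation}
This proves (\ref{compare}) and completes the proof of (\ref{main}).

\section{The transition and its order}

We now take conformal matter on the unit sphere $S^{d-1}$, with $d\ge3$. As $T\to\infty$, the sum $n(k)/T^{d-1}$ converges to an integral
\begin{equation}
\bar n(k)={\rm const}\int_0^\infty dy\,y^{d-2}\,\nu(k,y).
\end{equation}
The convergence is uniform on $[0,1]$, because the functions are monotone and the limit is continuous. Hold $t=N/T^{d-1}$ fixed. Then (\ref{main}) implies
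\begin{equation}\label{delta}
\lim_{T\to\infty}\frac1{T^{2(d-1)}}\ln\frac{Z_{HS}}{Z_N}=\delta(t)\equiv\int_0^1\frac{dk}k\,\big(\bar n(k)-t\big)_+^2 .
\end{equation}
The gas itself contributes only a constant to $\ln Z_N/T^{2(d-1)}$, so every singularity comes from $\delta$. This function vanishes for $t\ge t_c=\bar n(1)$. For $t<t_c$ it is analytic, and
\begin{equation}\label{derivs}
\delta''(t)=-2\ln k_0,\qquad\delta'''(t)=-\frac2{k_0\,\bar n'(k_0)},\qquad\bar n(k_0)=t .
\end{equation}
The transition is therefore of third order precisely when $\bar n'(1)$ is finite.

In $d=3$ the scalar has levels $E=\frac12,\frac32,\dots$ and the two-component Dirac fermion has levels $E=1,2,\dots$. In both cases the degeneracy is $2E$. With $u=y/2$ we have $\bar n=8\int_0^\infty u\,\nu\,du$. Put $R_a=\sqrt{\sinh^2u+a^2}$ and $\kappa=\sqrt{1-k^2}$, so that $\nu_B=1-\sinh u/R_k$ and $\nu_F=\cosh u/R_\kappa-1$. Differentiation shows that
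\begin{equation}
\partial_k\nu_B=-\frac k{1-k^2}\,\partial_u\Big(\frac{\cosh u}{R_k}-1\Big),\qquad
\partial_\kappa\nu_F=\frac1\kappa\,\partial_u\Big(1-\frac{\sinh u}{R_\kappa}\Big).
\end{equation}
We integrate by parts and use
\begin{equation}
\int_0^\infty\Big(\frac{\cosh u}{R_a}-1\Big)du=-\ln a,\qquad\int_0^\infty\Big(1-\frac{\sinh u}{R_a}\Big)du=\ln(1+a).
\end{equation}
This gives $\partial_k\bar n_B=-8k\ln k/(1-k^2)$ and $\partial_\kappa\bar n_F=-8\ln(1+\kappa)/\kappa$. Since $\bar n$ vanishes at $k=0$,
\begin{equation}\label{dilog}
\bar n_B=\frac{\pi^2}3-2\,\Li_2(\kappa^2),\qquad\bar n_F=\frac{2\pi^2}3+8\,\Li_2(-\kappa).
\end{equation}
At $\kappa=0$ these reproduce the known transition temperatures, $T_c^2=3N/\pi^2$ for scalars and $T_c^2=3N/2\pi^2$ for fermions \cite{SY,Giombi}.

Consider scalars first, and let $\kappa_0=\sqrt{1-k_0^2}$. Near the transition $t_c-t\approx2\kappa_0^2$ and $\delta''\approx\kappa_0^2$. So $\delta=(t_c-t)^3/12+O((t_c-t)^4)$. The left side of (\ref{orders}) is $\delta/t^2$, and $t_c-t=t\tau$. This gives the first line of (\ref{orders}).

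The bound (\ref{main}) also controls the subleading terms. For $k$ bounded away from zero, the Euler-Maclaurin formula gives $n(k)=T^2\bar n_B(k)+\frac1{12}+O(T^{-2})$. The remainder changes (\ref{FN}) only by $O(1)$. The gas has $\ln Z_{HS}=\sum_{m\ge1}z(m)^2/m$, where
\begin{equation}\label{z}
z(m)=\sum_ax_a^m=\frac{\cosh(m/2T)}{2\sinh^2(m/2T)}=\frac{2T^2}{m^2}+\frac1{12}+O\Big(\frac{m^2}{T^2}\Big).
\end{equation}
Define
\begin{equation}\label{N0}
N_0=\frac{\pi^2T^2}3+\frac1{12},\qquad\Li_2(v_0)=\frac{(N_0-N)_+}{2T^2}.
\end{equation}
Then, uniformly for $T\geq1$ with $T/\sqrt N$ bounded,
\begin{equation}\label{scalar}
\ln Z_N=4\zeta(5)T^4+\frac{\zeta(3)}3T^2-2T^4\int_0^{v_0}\frac{dv}{1-v}\big[\Li_2(v_0)-\Li_2(v)\big]^2+O(\ln N).
\end{equation}
The leading gapped saddle of this model, including the relation between its endpoint and the temperature, was found in Appendix C of \cite{Kim}. Equation (\ref{scalar}) adds the terms of order $N$ and the error estimate.

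For fermions, (\ref{delta}) and (\ref{dilog}) give the entire high temperature phase as
\begin{equation}\label{fermion}
\begin{aligned}
\lim\frac{\ln Z_N}{T^4}&=4\zeta(5)-64\int_0^{\kappa_0}\frac{\kappa\,d\kappa}{1-\kappa^2}\big[\Li_2(-\kappa)-\Li_2(-\kappa_0)\big]^2,\\
-\Li_2(-\kappa_0)&=\frac{\pi^2}{12}\Big(1-\frac{T_c^2}{T^2}\Big).
\end{aligned}
\end{equation}
Here $\bar n_F$ is linear in $\kappa$ near $\kappa=0$, whereas $\bar n_B$ was quadratic. The gap therefore opens linearly in the temperature: $\kappa_0$ is analytic in $t$, with $\kappa_0=(t_c-t)/8+\dots$. Integrating $\delta''=-\ln(1-\kappa_0^2)$ twice gives
\begin{equation}
\delta=\frac{(t_c-t)^4}{768}+O\big((t_c-t)^5\big),
\end{equation}
which is the second line of (\ref{orders}). The first three derivatives of the free energy are continuous and the fourth jumps. Physically, the gap opens at $\A=\pi$, where the holonomy cancels the antiperiodic boundary condition and the fermion has a massless Matsubara mode.

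In general dimension, $\bar n'(1)$ is proportional to $\int du\,u^{d-2}\sinh u/\cosh^3u$ for scalars. This is finite, so the scalar transition is always of third order. For fermions,
\begin{equation}
\bar n'(k)\propto k\int_0^\infty du\,\frac{u^{d-2}\cosh u}{(\sinh^2u+\kappa^2)^{3/2}} .
\end{equation}
This is finite at $\kappa=0$ when $d\ge5$, and the transition is then of third order. In $d=4$ it grows like $\ln(1/\kappa)$, so $t_c-t\propto\kappa_0^2\ln(1/\kappa_0)$ near the transition. Equation (\ref{derivs}) then gives
\begin{equation}
\delta\sim{\rm const}\cdot\frac{(t_c-t)^3}{\ln[1/(t_c-t)]}\qquad(d=4).
\end{equation}
The third derivative is continuous and the fourth is unbounded.

A threshold of the same kind appears in Johansson's study of last passage percolation with parameters growing as $a^\gamma$ \cite{Johansson}. He found that Airy statistics fail for $\gamma>1/3$, and our spectra have $\gamma=1/(d-1)$. Transitions of order higher than three also occur in effective Polyakov loop models with double trace potentials \cite{NPS}.

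\section{The interacting fixed points}

In the critical scalar model on $S^2$, the Lagrange multiplier gives the scalars a mass $mT$. As in \cite{SY}, we take the multiplier to be constant and fix it by extremizing the large $N$ action. Set $T=b\sqrt N$. The regulated vacuum term of \cite{SY} is then $\frac23NT^2m^3$ at leading order. The holonomy integral is given by (\ref{main}) for the massive spectrum. Hence $\ln Z/N^2$ is the extremum over $m^2$ of
\begin{equation}
\begin{aligned}
f(m,b)&=\frac23b^2m^3+\int_0^1\frac{dk}k\Big[r_m(k)^2-\big(r_m(k)-1\big)_+^2\Big],\\
r_m(k)&=2b^2\int_m^\infty dy\,y\,\nu_B(k,y).
\end{aligned}
\end{equation}
A single gap equation covers both phases:
\begin{equation}\label{gap}
m=2\int_0^1\frac{dk}k\,\min\big(r_m(k),1\big)\,\nu_B(k,m).
\end{equation}
The right side is positive and decreasing in $m$, so there is exactly one solution at each temperature. As $b\to\infty$ the equation becomes $m=-2\ln(1-e^{-m})$, which is Sachdev's equation on the plane \cite{Sachdev}.

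We now show that there is exactly one transition. Applying (\ref{HS}) to one and two modes gives $\int_0^1\nu_B(k,y)\nu_B(k,y')\,dk/k=-\ln(1-e^{-y-y'})$. Define
\begin{equation}
I(m)=-\int_m^\infty dy\,y\ln(1-e^{-y-m}),\qquad K(m)=\int_m^\infty\frac{y\,dy}{e^y+1}.
\end{equation}
In the ungapped phase (\ref{gap}) reads $m=4b^2I(m)$, as found in \cite{SY}. Its solution $m_0(b)$ increases from $0$ to $\infty$. It is the true solution of (\ref{gap}) if and only if
\begin{equation}
r_{m_0}(1)=4b^2K(m_0)=\frac{m_0K(m_0)}{I(m_0)}\le1 .
\end{equation}
The ratio $I/K$ is the average of $-(e^y+1)\ln(1-e^{-y-m})$ over $y>m$, with weight $y/(e^y+1)$. Expanding the logarithm shows that the averaged function decreases in both $y$ and $m$. So $I/K$ decreases with $m$. It follows that $r_{m_0}(1)$ increases from $0$ to $\infty$, with a strictly positive derivative in $b$. It crosses $1$ at a single point $b_c$, evaluated in \cite{SY} as $b_c\approx0.581$.

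Near $b_c$, write $f=f_0-f_1$, where $f_0$ is the analytic ungapped expression and
\begin{equation}
f_1=\frac{(r_m(1)-1)_+^3}{3\,r_m'(1)}+O\big((r_m(1)-1)_+^4\big).
\end{equation}
The coefficient $r_m'(1)=2b^2\big[m\,{\rm sech}^2\frac m2+2-2\tanh\frac m2\big]$ is finite and positive. At $m_0$ we have $\partial_m^2f_0=2b^2m_0(1-4b^2I')>0$. The term $f_1$ therefore moves the saddle by $O((b-b_c)^2)$, and this shift changes $f$ only by $O((b-b_c)^4)$. The cubic term survives, and the transition is of third order.

For the Gross-Neveu model, $\nu_B$ is replaced by $\nu_F$ and the vacuum term changes sign. For $m>0$,
\begin{equation}
\partial_mf=-2b^2m\Big[m+2\int_0^1\frac{dk}k\,\min(r_m,1)\,\nu_F(k,m)\Big]<0 .
\end{equation}
The only real constant saddle is thus the parity symmetric one, $m=0$. This model has the free energy (\ref{fermion}) and shares the fourth order transition.

\section{Relations and nonperturbative corrections}

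We return to the free scalar in $d=3$, and put $x=e^{-1/T}$. By (\ref{schur}), the states removed by relations are counted by $Z_{HS}-Z_N=\sum_{\ell(\lambda)>N}s_\lambda^2$. This expresses the classical fact that the relations are generated by minors of size $N+1$ in the matrix of bilinears (see \cite{dMK} for a recent account).

Every monomial in such an $s_\lambda$ contains at least $N+1$ distinct modes. The lowest term thus comes from a single column, filled with the $N+1$ lowest modes. The same shell filling determines the lightest baryons \cite{SY,Ahn}. Writing $N+1=p^2+r$ with $0\le r\le2p$, we get
\begin{equation}
Z_{HS}-Z_N=\binom{2p+1}r^2x^{\frac{4p^3-p}3+(2p+1)r}+\text{higher powers of }x .
\end{equation}
This is the formula conjectured in \cite{SY}, with the parametrization $N=p^2+r$ printed there replaced by $N+1=p^2+r$.

To sum all the relations, we use the identity of Geronimo, Case, Borodin and Okounkov \cite{BO}, which also underlies the giant graviton expansion of \cite{Murthy}. With $G$ as in (\ref{G}), it states that
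\begin{equation}\label{BO}
\frac{Z_N}{Z_{HS}}=\det(1-H^2),\qquad H_{ij}=B_{N+1+i+j}\quad(i,j\ge0),\qquad\sum_{l\in\mathbb Z}B_lz^l=\frac{G(z)}{G(1/z)}.
\end{equation}
Let $J(w)=\ln G(e^w)-\ln G(e^{-w})$, which is analytic for $|{\rm Im}\,w|<\pi$. For any $\eta>0$,
\begin{equation}\label{Bl}
B_l=\int_{-\pi}^\pi\frac{d\theta}{2\pi}\,e^{J(\eta+i\theta)-l(\eta+i\theta)} .
\end{equation}

The function $J$ is almost exactly a cubic. For imaginary $w$ in the strip we have $J=\sum_{m\ne0}(-1)^{m+1}z(m)\sinh(mw)/m$, with the even function $z$ of (\ref{z}). Integrate $\pi z(t)\sinh(tw)/(t\sin\pi t)$ around large squares that stay away from the poles. The integrals tend to zero. So $J$ is the sum of the residues at $t=0$ and at the double poles $t=2\pi ijT$, $j\neq0$:
\begin{equation}\label{cubic}
\begin{aligned}
J(w)&=\frac{T^2w^3}3+N_0w+R(w),\\
R(w)&=-4\pi T^2\sum_{j\ge1}(-1)^j\frac{\partial}{\partial q}\left[\frac{\sin qw}{q\sinh\pi q}\right]_{q=2\pi jT}.
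\end{aligned}
\end{equation}
By analytic continuation this holds throughout the strip. It is a degenerate case of the modular transformation of the elliptic gamma function \cite{FV}. A cubic grand potential plays a similar role in the Fermi gas description of ABJM theory \cite{MP}.

For $T\ge1$ and $\eta>0$, termwise estimates of (\ref{cubic}) give
\begin{equation}\label{Rbounds}
\begin{aligned}
&T|R(\eta)|+|R'(\eta)|\le CT^2(1+\eta)e^{-2\pi^2T},\qquad|R''(\eta)|\le2T^2\eta\,\varepsilon,\\
&|R(\eta+i\theta)|+T^{-3}|R'''(\eta+i\theta)|\le CT(1+\eta)e^{-\pi^2T}\qquad(|\theta|\le\pi/2).
\end{aligned}
\end{equation}
Here $C$ is an absolute constant, and $\varepsilon=2\pi\sum_{q=2\pi jT}q(2+\pi q\coth\pi q)/\sinh\pi q$. The quantity $\varepsilon$ is $O(T^2e^{-2\pi^2T})$ and is below $10^{-4}$ already at $T=1$. In particular $J''(\eta)$ is always close to $2T^2\eta$.

We also need a bound on the whole contour. Put $P_a^\pm={\rm sech}^2\frac{y_a\mp\eta}2$. Then $P_a^+\ge P_a^-$ and $J''(\eta)=\frac14\sum_a(P_a^+-P_a^-)$, so
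\begin{equation}\label{global}
\big|e^{J(\eta+i\theta)-J(\eta)}\big|=\prod_a\left[\frac{1-P_a^+\sin^2\frac\theta2}{1-P_a^-\sin^2\frac\theta2}\right]^{1/2}\le e^{-2J''(\eta)\sin^2\frac\theta2}.
\end{equation}

Now let $T\ge1$ and $\sigma\equiv(N-N_0)/T^{2/3}\to\infty$. This covers the low temperature phase from the AdS scale up to a narrow window at the transition. Choose $\eta$ so that $J'(\eta)=N$. By (\ref{Rbounds}), $T^2\eta^3$ is of order $\sigma^{3/2}$. Hence $J''$ and $\eta^2J''$ both diverge, while $|J'''(\eta+i\theta)|/J''(\eta)^{3/2}\to0$ for $|\theta|\le\pi/2$.

Rescale $\theta$ by $\sqrt{J''}$ in (\ref{Bl}). The factor $e^{J(\eta+i\theta)-J(\eta)-iN\theta}$ tends to a Gaussian, and (\ref{global}) makes the convergence hold in $L^1$. Therefore, uniformly in $j$,
\begin{equation}
B_{N+j}=\frac{e^{J(\eta)-(N+j)\eta}}{\sqrt{2\pi J''}}\Big[e^{-j^2/2J''}+o(1)\Big].
\end{equation}
In ${\rm tr}\,H^2=\sum_{j\ge1}jB_{N+j}^2$, the weight $je^{-2j\eta}$ sums to $1/(4\sinh^2\eta)$. The mean of $j^2$ under this weight is $O(1+\eta^{-2})=o(J'')$, so the Gaussian factor can be dropped. Since $J(\eta)\le N\eta$ by convexity, the trace tends to zero, and it is then the leading term of $1-\det(1-H^2)$. We conclude that
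\begin{equation}\label{exactsaddle}
1-\frac{Z_N}{Z_{HS}}=\frac{e^{-2[N\eta-J(\eta)]}}{8\pi J''(\eta)\sinh^2\eta}\,\big(1+o(1)\big).
\end{equation}

The quantity $N\eta-J(\eta)$ is a maximum over $\eta$, so omitting $R$ changes it by at most the size of $R$. Using (\ref{Rbounds}) here and in the prefactor, we find
\begin{equation}\label{np}
1-\frac{Z_N}{Z_{HS}}=\frac{\exp\left[-\frac4{3T}(N-N_0)^{3/2}+{\cal E}\right]}{16\pi T\sqrt{N-N_0}\;\sinh^2\big(\sqrt{N-N_0}/T\big)},
\end{equation}
where ${\cal E}=o(1)+O(T\sqrt N\,e^{-2\pi^2T})$. The error ${\cal E}$ vanishes in the limit whenever $T\ge\ln N$. At lower temperatures it contains the oscillating shell effects, which are retained in (\ref{exactsaddle}).

At $T\sim1$, equation (\ref{np}) makes the estimate of \cite{SY} precise. At $T=b\sqrt N$ the same expression has exponent
\begin{equation}
-\frac{4N}{3b}\Big(1-\frac{\pi^2b^2}3\Big)^{3/2}.
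\end{equation}
The effects of order $\exp(-N^{3/2})$ found by counting states and the effects of order $\exp(-N)$ familiar from unitary matrix models are thus two limits of one formula.

Finally, consider the window where $\sigma$ stays bounded as $T\to\infty$. Take $\eta=T^{-2/3}$ in (\ref{Bl}). By (\ref{global}), the region $|\theta|>\pi/2$ is suppressed by at least $e^{-T^{4/3}}$, and the same is true for the integral of the pure cubic along the whole vertical line. In the region $|\theta|\le\pi/2$ we drop $R$ using (\ref{Rbounds}). This gives
\begin{equation}
B_l=T^{-2/3}\Ai\big(T^{-2/3}(l-N_0)\big)+O\big(Te^{-\pi^2T}e^{-T^{-2/3}(l-N_0)}\big).
\end{equation}
The corresponding error in $H$ has Hilbert-Schmidt norm $O(T^{5/3}e^{-\pi^2T})$, while $H$ has bounded Hilbert-Schmidt norm. Hence
\begin{equation}\label{airy}
\begin{aligned}
\frac{Z_N}{Z_{HS}}&=\det(1-A^2)+O\big(T^{5/3}e^{-\pi^2T}\big),\\
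A_{ij}&=T^{-2/3}\Ai\big(\sigma+T^{-2/3}(i+j+1)\big).
\end{aligned}
\end{equation}
This describes the crossover to all orders in $1/N$. The matrix $A$ is a discretization of the kernel $\Ai(\sigma+\xi+\xi')$ on the half line, and converges to it in Hilbert-Schmidt norm. So the leading term of (\ref{airy}) is the Tracy-Widom function $F_2(\sigma)$, as in the original Gross-Witten-Wadia model \cite{TW}.

\section{Discussion}

Up to $O(\ln N)$, the free energy of a free singlet vector model is fixed by the single function $n(k)$. Its endpoint $n(1)$ bounds the mean number of rows in the Young diagrams of the higher spin gas, and the transition occurs when $n(1)$ reaches $N$. Its behavior near $k=1$ decides the order. The logarithmic error in (\ref{main}) cannot be removed in general. For a sharply peaked potential the matrix integral becomes Gaussian, and its free energy contains the familiar term $-\frac1{12}\ln N$. We have not tried to optimize the coefficient.

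The scalar and fermion theories in $d=3$ have the same leading gas free energy $4\zeta(5)T^4$, but they leave the gas phase through transitions of different order. A bulk description at the Planck scale would have to distinguish the two Vasiliev theories in this way. A fermion mass of order $T$ makes $\bar n'(1)$ finite and restores a third order transition. We therefore expect the transition to be of third order at nonzero Chern-Simons coupling, where a thermal mass is generated, with the fourth order point appearing only at zero coupling.

We have not treated the group $O(N)$, the finite $N$ crossover of the fermion model, or fluctuations of the auxiliary field in the interacting models. It would be interesting to know whether an inequality like (\ref{main}) survives at finite Chern-Simons level, where the holonomy eigenvalues are discrete.

\begin{thebibliography}{99}\small

\bibitem{KP} I.~R.~Klebanov and A.~M.~Polyakov, hep-th/0210114; E.~Sezgin and P.~Sundell, hep-th/0305040.

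\bibitem{SY} S.~H.~Shenker and X.~Yin, ``Vector models in the singlet sector at finite temperature,'' arXiv:1109.3519.

\bibitem{GWW} D.~J.~Gross and E.~Witten, Phys.\ Rev.\ D {\bf 21} (1980) 446; S.~R.~Wadia, Phys.\ Lett.\ B {\bf 93} (1980) 403.

\bibitem{Giombi} S.~Giombi, S.~Minwalla, S.~Prakash, S.~P.~Trivedi, S.~R.~Wadia and X.~Yin, ``Chern-Simons theory with vector fermion matter,'' arXiv:1110.4386.

\bibitem{Aharony} O.~Aharony, S.~Giombi, G.~Gur-Ari, J.~Maldacena and R.~Yacoby, ``The thermal free energy in large $N$ Chern-Simons-matter theories,'' arXiv:1211.4843.

\bibitem{Jain} S.~Jain, S.~Minwalla, T.~Sharma, T.~Takimi, S.~R.~Wadia and S.~Yokoyama, ``Phases of large $N$ vector Chern-Simons theories on $S^2\times S^1$,'' arXiv:1301.6169.

\bibitem{Takimi} T.~Takimi, ``Duality and higher temperature phases of large $N$ Chern-Simons matter theories on $S^2\times S^1$,'' arXiv:1304.5915.

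\bibitem{Kim} S.~Kim et al., ``BPS phases and fortuity in higher spin holography,'' arXiv:2511.03105.

\bibitem{Kumar} S.~Kumar, ``Singlet sector of the vector model with angular potential,'' arXiv:2610.09815.

\bibitem{Byun} S.-S.~Byun, C.~Charlier, P.~Moreillon and N.~Simm, ``Precise large deviations in geometric last passage percolation,'' arXiv:2510.17470.

\bibitem{Sundborg} B.~Sundborg, hep-th/9908001; O.~Aharony, J.~Marsano, S.~Minwalla, K.~Papadodimas and M.~Van Raamsdonk, hep-th/0310285.

\bibitem{Gessel} I.~M.~Gessel, J.\ Combin.\ Theory A {\bf 53} (1990) 257; A.~Okounkov, ``Infinite wedge and random partitions,'' math/9907127.

\bibitem{BR} A.~Berele and A.~Regev, Adv.\ Math.\ {\bf 64} (1987) 118.

\bibitem{Buyarov} V.~S.~Buyarov and E.~A.~Rakhmanov, Sb.\ Math.\ {\bf 190} (1999) 791.

\bibitem{EJS} E.~Emrah, C.~Janjigian and T.~Sepp\"al\"ainen, ``Flats, spikes and crevices: the evolving shape of the inhomogeneous corner growth model,'' arXiv:1908.09319.

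\bibitem{BaikRains} J.~Baik and E.~M.~Rains, ``Algebraic aspects of increasing subsequences,'' math/9905083.

\bibitem{KR} C.~J.~Preston, Commun.\ Math.\ Phys.\ {\bf 36} (1974) 233; S.~Karlin and Y.~Rinott, J.\ Multivariate Anal.\ {\bf 10} (1980) 467.

\bibitem{Johansson} K.~Johansson, ``On some special directed last-passage percolation models,'' math/0703492.

\bibitem{NPS} H.~Nishimura, R.~D.~Pisarski and V.~V.~Skokov, ``Finite-temperature phase transitions of third and higher order in gauge theories at large $N$,'' arXiv:1712.04465.

\bibitem{Sachdev} S.~Sachdev, Phys.\ Lett.\ B {\bf 309} (1993) 285.

\bibitem{dMK} R.~de Mello Koch, E.~Joung and J.~Yoon, ``Color singlets at finite $N$: the shape of phase space and hidden fermions,'' arXiv:2612.15870.

\bibitem{Ahn} B.~Ahn, R.~de Mello Koch, V.~Garg, A.~Jevicki and J.~Yoon, ``Beyond the Fock vacuum in finite-$N$ bilocal algebras of vector models,'' arXiv:2610.30572.

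\bibitem{BO} J.~S.~Geronimo and K.~M.~Case, J.\ Math.\ Phys.\ {\bf 20} (1979) 299; A.~Borodin and A.~Okounkov, ``A Fredholm determinant formula for Toeplitz determinants,'' math/9907165.

\bibitem{Murthy} S.~Murthy, ``Unitary matrix models, free fermion ensembles, and the giant graviton expansion,'' arXiv:2202.06897.

\bibitem{FV} G.~Felder and A.~Varchenko, Adv.\ Math.\ {\bf 156} (2000) 44.

\bibitem{MP} M.~Mari\~no and P.~Putrov, ``ABJM theory as a Fermi gas,'' arXiv:1110.4066.

\bibitem{TW} V.~Periwal and D.~Shevitz, Phys.\ Rev.\ Lett.\ {\bf 64} (1990) 1326; C.~A.~Tracy and H.~Widom, hep-th/9211141; J.~Baik, P.~Deift and K.~Johansson, math/9810105.

\end{thebibliography}

\end{document}
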